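\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Free rigid body: the nome as a function of the action\\
and the roots of the normal form polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The coefficients of the Birkhoff normal form of a free rigid body are
polynomials in one parameter $r^2$, built from the inertia moments. We prove
that at every order all their roots lie on the unit circle, as conjectured by
Fran\c{c}oise, Garrido and Gallavotti. The roots are simple, apart from a double
root at $r^2=1$, and each is confined to an explicit arc. As consequences we
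obtain the sign of every coefficient at a stable rotation, the conjectured
sign property for the pendulum, the limit distribution of the roots and the
exact radius of convergence. The proof continues the logarithm of the Jacobi
nome, as a function of the action, to a plane with two radial cuts.
\end{abstract}

\noindent{\small{\bf Key words:} \it Rigid body, Birkhoff normal form, Pendulum,
Elliptic integrals, Nome, Roots of polynomials}

\section{Overview}\label{sec1}

At fixed angular momentum, the energy of a free rigid body near a uniform
rotation is a power series in the action. After rescaling it takes the form
$\HH(x,w)=\sum_{n\ge1}h_n(w)x^n$, where $w=r^2$ depends on the inertia moments
and $h_n$ is a polynomial of degree $n-1$. Fran\c{c}oise, Garrido and Gallavotti,
\cite[Sec.6]{FGG13}, computed the \emph{inverse} series in closed form and
deduced from a theorem of Chen, \cite{Ch95}, that its coefficients have all
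roots on the unit circle. They observed the same for the $h_n$ numerically, up
to order $15$, and asked whether it holds for all $n$. They also noted that
series inversion does not preserve the property in general.

The normal form was studied further by Papadopoulos and Dullin, \cite{PD13},
who computed the semi-global symplectic invariant and investigated convergence
numerically. Fran\c{c}oise and Tarama, \cite{FT15}, determined the monodromy of
the derivative of the inverse series. To our knowledge the question on the
$h_n$ has remained open. Here we answer it affirmatively.

In Sec.\ref{sec2} the series is defined and the result is stated
(Theorem \ref{thm1}).

In Sec.\ref{sec3} we expand the logarithm of the nome in powers of the action.
This gives a second family of polynomials $T_n$, and Eq.\eqref{UT} expresses
$h_{n+2}$ through the derivative of $T_n$. By Rolle's theorem it is then
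enough to locate the roots of $T_n$.

The logarithm of the nome is easier to treat than the energy, because its
imaginary part is an angle that can be controlled geometrically. In
Sec.\ref{sec4}, for $|w|=1$, we continue it to the action plane cut along two
rays, and show that the imaginary part of its jump across a ray has a fixed
sign.

In Sec.\ref{sec5} Cauchy's formula turns this into an alternation of signs of
$T_n$, which accounts for all its roots and proves Theorem \ref{thm1}.

Sec.\ref{sec6} contains the consequences (Theorem \ref{thm2}). They include
the sign property for the pendulum proposed in \cite{FGG10} and left open in
\cite[Sec.8]{FGG13}, and the equality of two radii of convergence observed
numerically in \cite{PD13}. A positivity question raised in
\cite[App.C]{FGG13} turns out to have a negative answer.

The appendices contain the elementary estimates on arguments used in
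Sec.\ref{sec4} and \ref{sec5}.

\section{Solid near a uniform rotation}\label{sec2}

Let $I_3<I_1<I_2$ be the inertia moments, $A$ the angular momentum, $(B,\beta)$
the Deprit coordinates and $U$ the energy. Near the stable rotation about the
axis $2$ one has, \cite[Eq.(6.1)]{FGG13},
$2U-A^2/I_2=(I_3^{-1}-I_2^{-1})A^2r^2\,u$, with
\begin{equation}
u=\frac{B^2(1-w\sin^2\beta)}{A^2r^2}+\sin^2\beta,\qquad
w=r^2=\frac{I_1^{-1}-I_2^{-1}}{I_3^{-1}-I_2^{-1}}\in(0,1).
\end{equation}
Normalize the action as $J=\frac1{\pi Ar}\oint B\,d\beta$. The substitution
$\sin\beta=\sqrt u\sin\chi$ gives $J=\JJ(u;1,w)$, where
\begin{equation}\label{action}
\begin{aligned}
\JJ(u;a,b)&=\frac4\pi\int_0^{\pi/2}
\frac{u\cos^2\chi\,d\chi}{\sqrt{(1-au\sin^2\chi)(1-bu\sin^2\chi)}}\\
&=\sum_{n\ge0}\frac{(\frac12)_n}{(n+1)!}\,u^{n+1}
\sum_{j+k=n}\frac{(\frac12)_j(\frac12)_k}{j!\,k!}\,a^jb^k .
\end{aligned}
\end{equation}
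For $(a,b)=(1,w)$, $u=4z$ and $J=4x$, this is the series
$x=z\widehat C(z)^2$ of \cite[Eq.(6.5)]{FGG13}.

Write the inverse of Eq.\eqref{action} as $u=\sum_{n\ge1}U_n(a,b)J^n$. Each
$U_n$ is a real symmetric polynomial, homogeneous of degree $n-1$. The normal
form is $u=\HH(x,w)$, with $h_n(w)=4^nU_n(1,w)$:
\begin{equation}\label{first}
\HH(x,w)=4x-2(1+w)x^2-(1-w)^2x^3-\tfrac54(1+w)(1-w)^2x^4-\dots
\end{equation}
The same polynomials govern two other cases, \cite[Sec.5,6,8]{FGG13}. At the
unstable rotation the normal form is $-\HH(-x,w)$ with $w<0$. For the pendulum
it is $\frac14\HH(x,0)$.

To describe the roots, set for $0\le\theta\le\pi$
\begin{equation}\label{Z}
Z(\theta)=\frac4\pi\arcsin e^{i\theta}=X+iY,\qquad
\varphi(\theta)=\arg Z(\theta).
\end{equation}
By Appendix \ref{AppB}, $\varphi$ is an increasing homeomorphism of $[0,\pi]$
with $\varphi(\pi-\theta)=\pi-\varphi(\theta)$, and
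\begin{equation}\label{phibound}
\varphi(\theta)<\frac\pi4+\frac\theta2\qquad\text{for }0<\theta<\frac\pi2 .
\end{equation}

\begin{theorem}\label{thm1}
For every $n\ge2$ all roots of $h_n$ lie on the unit circle. For $n\ge3$,
\[
h_n(w)=-(1-w)^2g_n(w),
\]
where $g_n$ has degree $n-3$ and $g_n(0)>0$. The roots of $g_n$ are simple.
They are of the form $e^{2i\vartheta_j}$ with
$0<\vartheta_1<\dots<\vartheta_{n-3}<\pi$ and
\begin{equation}\label{arcs}
\Big|\varphi(\vartheta_j)-\frac{j\pi}{n-2}\Big|<\frac\pi{n-2}.
\end{equation}
\end{theorem}

The case $n=2$ is visible in Eq.\eqref{first}. For the rest we take, by
homogeneity,
\[
a=e^{-i\theta},\qquad b=e^{i\theta},\qquad t=\cos\theta,\qquad 0<\theta<\pi .
\]
If $p(a,b)$ is a real symmetric homogeneous polynomial of degree $d$, we write
$p(t)$ for $p(e^{-i\theta},e^{i\theta})$. Expressing $p$ through $a+b$ and $ab$
shows that $p(t)$ is a real polynomial of degree at most $d$ and parity
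$(-1)^d$. Every such polynomial in $t$ arises in this way, and
\begin{equation}\label{dict}
p(1,e^{2i\theta})=e^{id\theta}p(t),\qquad
p(1,0)=2^{-d}\times(\text{coefficient of }t^d).
\end{equation}

\section{The nome and a differential identity}\label{sec3}

We introduce a variable $\eta$ through
$1-e^{\mp i\theta}u=\rho\,e^{\pm i\eta}$, that is
\begin{equation}\label{eta}
u=\frac{\sin\eta}{\sin(\theta+\eta)},\qquad
\rho=\frac{\sin\theta}{\sin(\theta+\eta)} .
\end{equation}
The function $m=\sin^2(\eta/2)$ maps the strip $S=\{|\Re\eta|<\pi\}$ onto
$\mathbb C\setminus[1,\infty)$, identifying $\eta$ with $-\eta$. Hence the
complete elliptic integral
\begin{equation}\label{K}
\KK(\eta)=\frac2\pi\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-m\sin^2\chi}}
\end{equation}
is even and holomorphic in $S$, with positive real part. Its hypergeometric
equation reads
\begin{equation}\label{legendre}
(\sin\eta\;\KK')'=\tfrac14\sin\eta\;\KK .
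\end{equation}

Let $M$ denote the arithmetic-geometric mean. Eq.\eqref{action}, the
substitution $y=\cot\chi$ and Gauss's formula, \cite[Ch.1]{BB87}, give for
small $u$
\[
\partial_u\JJ=\frac2\pi\int_0^\infty\frac{dy}{\sqrt{(y^2+1-au)(y^2+1-bu)}}
=\frac1{M(\sqrt\rho\,e^{i\eta/2},\sqrt\rho\,e^{-i\eta/2})} .
\]
One step of the mean turns the last expression into
$\rho^{-1/2}/M(\cos\frac\eta2,1)=\rho^{-1/2}\KK(\eta)$. An equivalent formula
is in \cite{FT15}. Since $du/d\eta=\sin\theta/\sin^2(\theta+\eta)$, the action
becomes
\begin{equation}\label{F}
J=F(\eta)=\sqrt{\sin\theta}\int_0^\eta
\frac{\KK(\eta')\,d\eta'}{\sin^{3/2}(\theta+\eta')} .
\end{equation}

We use the following classical facts on the Jacobi nome
$q(m)=\frac m{16}+O(m^2)$, \cite[Ch.7]{Ah79}, \cite[Ch.2]{BB87}. It is
holomorphic and injective on $\mathbb C\setminus[1,\infty)$, with $|q|<1$. It
is real for real $m$, and $\Im q$ has the sign of $\Im m$. Finally,
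$d\log q/dm=1/(m(1-m)\KK^2)$.

It follows that
\[
N(\eta)=\sqrt{q(\sin^2\tfrac\eta2)}=\frac\eta8+O(\eta^3)
\]
is odd, holomorphic and injective in $S$, with $|N|<1$. Since $N^2$ is real
only on the two axes, $\Re N$ and $\Im N$ have the signs of $\Re\eta$ and
$\Im\eta$. The principal logarithm $\Lambda=\log N$ is therefore holomorphic in
$S\setminus(-\pi,0]$, and it is bounded outside every neighborhood of $0$.
Moreover
\begin{equation}\label{Lambda}
\Lambda'=\frac1{\sin\eta\;\KK^2},\qquad
\Im\Lambda(\eta)<\frac\pi2\quad\text{if }\ \eta\notin
E:=\{\Re\eta\le0,\ \Im\eta>0\}.
\end{equation}

Let $\eta(J)$ be the inverse of $F$ near $0$, and define
\begin{equation}\label{Phi}
\Phi(J)=\log\frac{8N(\eta(J))}{J\sin\theta}=\sum_{n\ge1}T_nJ^n .
\end{equation}
Near $0$ we can write $N=\frac18\sin\eta\;R(\sin^2\eta)$, with $R$ real
analytic and $R(0)=1$. Using $\sin\eta=u\sin\theta/\rho$ we obtain
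\begin{equation}\label{Phiab}
\Phi=\log\frac uJ-\log\rho+\log R\Big(-\frac{(a-b)^2u^2}{4\rho^2}\Big),
\qquad\rho^2=(1-au)(1-bu).
\end{equation}
This formula defines $\Phi(J;a,b)$ for all $a,b$. It shows that $T_n$ is a real
symmetric polynomial in $a,b$, homogeneous of degree $n$.

For $a=b=1$ we have $u=J-J^2/4$ and $\rho=(1-J/2)^2$. Therefore, as a
polynomial in $t$,
\begin{equation}\label{ends}
T_n(1)=\frac{2^{1-n}-4^{-n}}n>0,\qquad T_n(-1)=(-1)^nT_n(1).
\end{equation}

We now relate $\Phi$ to the energy. Put $s=\sin(\theta+\eta)$ and
$c=\cos(\theta+\eta)$. From Eq.\eqref{eta},\eqref{F},
\begin{equation}\label{u2}
\frac{du}{dJ}=\frac{\sqrt{\sin\theta}}{\sqrt s\;\KK},\qquad
\frac{d^2u}{dJ^2}=-\frac{c\,\KK+2s\,\KK'}{2\KK^3}.
\end{equation}
At fixed $\eta$ one has
\begin{equation}\label{Ftheta}
\sqrt{\sin\theta}\;\partial_\theta F=-\sin\eta\;s^{-3/2}\,(c\,\KK+2s\,\KK').
\end{equation}
Indeed, both sides vanish at $\eta=0$. The $\eta$-derivative of the left side
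is $\KK s^{-5/2}(\frac12s\cos\theta-\frac32c\sin\theta)$. By
Eq.\eqref{legendre}, that of the right side is
\[
\KK s^{-5/2}\big(-cs\cos\eta+\tfrac12s^2\sin\eta+\tfrac32c^2\sin\eta\big).
\]
These agree because $\cos\theta=c\cos\eta+s\sin\eta$ and
$\sin\theta=s\cos\eta-c\sin\eta$.

At fixed $J$ we have $\partial_\theta\eta=-\partial_\theta F/F'$. So
Eq.\eqref{Lambda}, \eqref{u2} and \eqref{Ftheta} give
\[
\cot\theta+\partial_\theta\Phi=-\frac{\Lambda'\,\partial_\theta F}{F'}
=\frac{c\,\KK+2s\,\KK'}{\sin\theta\;\KK^3}
=-\frac2{\sin\theta}\,\frac{d^2u}{dJ^2}.
\]
This says that $d^2u/dJ^2=-\frac t2+\frac12(1-t^2)\,\partial_t\Phi$. Comparing
coefficients,
\begin{equation}\label{UT}
U_{n+2}(t)=\frac{(1-t^2)\,T_n'(t)}{2(n+1)(n+2)},\qquad n\ge1 .
\end{equation}
For instance $T_1=\frac34t$ and $T_2=\frac1{32}(15t^2-8)$ correspond to the
terms of order $3$ and $4$ in Eq.\eqref{first}.

\medskip\noindent{\it Remarks:} (1) Identities expressing the energy through a
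parameter derivative of a generating function of the periods are known in
gauge theory as Matone relations, \cite{Ma95}. For the Lam\'e case see
\cite{He11}. Eq.\eqref{UT} is of this kind, and we claim no novelty for the
type of identity. What matters here is its effect on roots.

\noindent(2) The functions $\partial_u\JJ$ and $\Lambda\,\partial_u\JJ$ span the
periods of the motion. So the $J$-derivative of any other action integral is
an affine function of $\Lambda$. For $a=1$, $b<0$ this identifies $\Phi$, up to
rescalings and an additive constant, with the derivative of the semi-global
symplectic invariant computed in \cite{PD13}.

\section{Analytic continuation in the action}\label{sec4}

Fix $\theta\in(0,\pi)$. With $Z=X+iY$ and $\varphi$ as in Eq.\eqref{Z}, let
$\gamma$ be the ray $\{\lambda Z:\lambda\ge1\}$. Note that $Y>0$.

\begin{proposition}
The function $\Phi$ extends holomorphically to
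$\mathbb C\setminus(\gamma\cup\bar\gamma)$, with
$\Phi(\bar J)=\overline{\Phi(J)}$. It is bounded near $Z$ and is $O(\log|J|)$ at
infinity. On $\gamma\setminus\{Z\}$ it has continuous limits $\Phi_R$ from the
side $\arg J<\varphi$ and $\Phi_L$ from the side $\arg J>\varphi$. Their
difference is bounded, and
\begin{equation}\label{jump}
\Im(\Phi_L-\Phi_R)>0 .
\end{equation}
\end{proposition}

The proof occupies the rest of this section.

\medskip\noindent{\it (a) Boundary behavior of $F$.}
Continue $F$ from the interval $(-\theta,\pi-\theta)$ to the upper half of $S$.
There $F'\neq0$, because $\Re\KK>0$.

The function $\KK$ has continuous limits on the vertical sides, logarithmic
singularities at $\pm\pi$, and is bounded at $i\infty$. So $F$ extends
continuously to the closed half-strip, including the point $i\infty$, as a map
to the Riemann sphere. It takes the value $\infty$ exactly at $-\theta$ and
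$\pi-\theta$.

The segment $u=\lambda e^{i\theta}$, $0\le\lambda<1$, corresponds to
$e^{2i\eta}=(1-\lambda)/(1-\lambda e^{2i\theta})$. This is a path from $0$ to
$i\infty$ in the half-strip. Hence, by Eq.\eqref{action},
\[
F(i\infty)=\frac4\pi\int_0^{\pi/2}
\frac{e^{i\theta}\cos\chi\,d\chi}{\sqrt{1-e^{2i\theta}\sin^2\chi}}=Z .
\]

On $(-\theta,\pi-\theta)$ the function $F$ increases from $-\infty$ to
$+\infty$. On $(\pi-\theta,\pi)$ we have $\arg F'=3\pi/2$. So, as $\eta$
decreases to $\pi-\theta$, the point $F(\eta)$ moves vertically upwards to
infinity.

Let $\Gamma(\sigma)$ be the image of the half-line $\Re\eta=\sigma$,
$\Im\eta>0$, traversed downwards. It is a curve issuing from $Z$. In Appendix
\ref{AppA} we show that the argument of its tangent stays, modulo $2\pi$, in
the following intervals:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\text{range of }\theta&\text{curve}&\text{argument of the tangent}\\ \hline
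\text{all }\theta&\Gamma(-\theta),\ \Gamma(\pi-\theta)&[\frac\pi4,\frac{3\pi}4]\\
\theta<\frac\pi2&\Gamma(0)&[\frac{3\pi}4,\frac{3\pi}2]\\
\theta<\frac\pi2&\Gamma(\pi-\frac{2\theta}3)&[\frac\pi4+\frac\theta2,\pi]\\
\theta\ge\frac\pi2&\Gamma(\frac\pi2-\theta),\ \Gamma(\frac{3\pi}2-\theta)
&[\pi,\frac{3\pi}2]\\
\theta>\frac\pi2&\Gamma(0)&[-\frac\pi2,\frac\pi4]
\end{array}
\end{equation}
All these intervals are shorter than $\pi$. Hence each curve lies in the closed
convex cone with vertex $Z$ spanned by the corresponding directions.

We shall use the following standard principle. Let $F$ be holomorphic with
$F'\ne0$ in a domain $G$. Call \emph{boundary values} the limits of $F$ along
sequences leaving every compact subset of $G$. If a simply connected domain
$\Omega$ contains no boundary value, then any local inverse of $F|_G$ at a
point of $\Omega$ continues to a holomorphic map $\Omega\to G$. The reason is
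that $F:F^{-1}(\Omega)\to\Omega$ is a proper local homeomorphism, hence a
covering.

\medskip\noindent{\it (b) A horizontal strip.}
Take $G_0=\{-\theta<\Re\eta<\pi-\theta\}$, where $F$ is holomorphic and real on
the real axis. Its finite boundary values lie on $\Gamma(-\theta)$,
$\Gamma(\pi-\theta)$ and their complex conjugates, endpoints included. By
Eq.\eqref{table} they avoid $\Omega_0=\{|\Im J|<Y\}$.

So $\eta(J)$ continues to an injective map $\eta_0:\Omega_0\to G_0$. It sends
$\mathbb R$ onto $(-\theta,\pi-\theta)$, and $\Im\eta_0(J)$ has the sign of
$\Im J$. The function $N(\eta_0(J))/J$ has no zeros, so $\Phi$ is holomorphic
in $\Omega_0$. In the upper half of $\Omega_0$,
\begin{equation}\label{PhiLambda}
\Phi(J)=\Lambda(\eta_0(J))-\log\big(\tfrac18J\sin\theta\big).
\end{equation}

Next we continue $\eta_0$, through the half-line $\{\Im J=Y,\ \Re J>X\}$, to a
neighborhood of the wedge
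\[
W=\{J\ne Z:\ 0\le\arg(J-Z)\le\varphi\}.
\]
We call the continuation $\eta_R$, and we show that
\begin{equation}\label{notE}
\eta_R(J)\notin E\qquad\text{for }J\in\gamma\setminus\{Z\}.
\end{equation}

\medskip\noindent{\it (c) The wedge, for $\theta<\pi/2$.}
Take
\begin{align*}
G&=\{0<\Re\eta<\pi-\tfrac{2\theta}3,\ \Im\eta>0\},\\
\Omega&=\{\Im J>0,\ -\tfrac\pi2<\arg(J-Z)<\tfrac\pi4+\tfrac\theta2\}.
\end{align*}
The finite boundary values on $G$ lie on the real axis, on $\Gamma(0)$, on
$\Gamma(\pi-\frac{2\theta}3)$, and on the vertical half-line rising from the
end of the last curve. That half-line lies in the same cone as the curve,
since $\frac\pi4+\frac\theta2<\frac\pi2$. By Eq.\eqref{table}, all these sets
avoid the convex domain $\Omega$.

For $J$ just above a large positive number we have $J\in\Omega$ and
$\eta_0(J)\in G$. We obtain $\eta_R:\Omega\to G$, equal to $\eta_0$ on the
convex set $\Omega\cap\Omega_0$. By Eq.\eqref{phibound}, $W\subset\Omega$.
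Eq.\eqref{notE} holds because $G\cap E=\emptyset$.

\medskip\noindent{\it (d) The wedge, for $\theta\ge\pi/2$.}
Take
\[
G=\{\tfrac\pi2-\theta<\Re\eta<\tfrac{3\pi}2-\theta,\ \Im\eta>0\}.
\]
The images of its two vertical sides lie in $\{\Re J\le X,\ \Im J\le Y\}$. The
other finite boundary values are real, or lie on the vertical line $V$ through
the end of $\Gamma(\frac{3\pi}2-\theta)$. On $V$ we have $\Re J\le X$. Thus the
boundary values avoid $\Omega_1=\{\Re J>X,\ \Im J>0\}$. As in (c), we get
$\eta_R:\Omega_1\to G$, equal to $\eta_0$ on $\Omega_1\cap\Omega_0$.

Now extend $F$ by Schwarz reflection across the interval
$(\pi-\theta,\frac{3\pi}2-\theta)$, which it maps into $V$. Let $\widetilde G$
be the union of $G$, this interval and the complex conjugate of $G$. Then
$\widetilde G\subset S\setminus(-\pi,0]$, and $F'\ne0$ in $\widetilde G$.

The finite boundary values on $\widetilde G$ are real numbers, points of the
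two side curves, and mirror images of these in $V$. Reflection in $V$ preserves
$\Im J$, so they all avoid $\Omega_2=\{\Im J>Y\}$. Therefore $\eta_R$ continues
from the convex set $\Omega_1\cap\Omega_2$ to a map $\Omega_2\to\widetilde G$.
Clearly $W\subset\Omega_1\cup\Omega_2$.

It remains to check Eq.\eqref{notE}. If $\theta=\pi/2$, then
$\widetilde G\cap E$ is empty. If $\theta>\pi/2$, then $\varphi>\pi/2$, and
$\gamma\setminus\{Z\}$ lies in the quadrant $Q=\{\Re J<X,\ \Im J>Y\}$.

The relative boundary of $E\cap\widetilde G$ in $\widetilde G$ is the positive
imaginary axis. Its image $\Gamma(0)$ lies in $\{\Re J\ge X\}$, by
Eq.\eqref{table}, and so misses $Q$. Hence the connected set $\eta_R(Q)$ is
either contained in $E$ or disjoint from $E$. The first alternative is
impossible, because $Q$ is unbounded while $F$ is bounded on
$E\cap\widetilde G$.

\medskip\noindent{\it (e) Conclusion.}
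Set $\Lambda_R=\Lambda\circ\eta_R$. As $\eta\to0$ in $G$ or $\widetilde G$, we
have $\Im F(\eta)\to0$, whereas $\Im J\ge Y$ on $W$. So $\eta_R(W)$ stays away
from $0$, and $\Lambda_R$ is bounded on $W$. Likewise $\Lambda\circ\eta_0$ is
bounded in the upper half of $\Omega_0$, away from $J=0$. By Eq.\eqref{Lambda}
and \eqref{notE},
\[
\Im\Lambda_R<\pi/2\qquad\text{on }\gamma\setminus\{Z\}.
\]

The other side of $\gamma$ follows by symmetry. Indicating the parameter by a
superscript, we have for $\Im\eta>0$
\[
F^{\pi-\theta}(-\bar\eta)=-\overline{F^\theta(\eta)},\qquad
\Lambda(-\bar\eta)=i\pi+\overline{\Lambda(\eta)},\qquad
Z(\pi-\theta)=-\overline{Z(\theta)} .
\]
Hence
\[
\Lambda_L(J)=i\pi+\overline{\Lambda_R^{\pi-\theta}(-\bar J)}
\]
continues $\Lambda\circ\eta_0$, through $\{\Im J=Y,\ \Re J<X\}$, to a
neighborhood of the wedge $\{J\neq Z:\varphi\le\arg(J-Z)\le\pi\}$. It is
bounded on that wedge, and $\Im\Lambda_L>\pi/2$ on $\gamma\setminus\{Z\}$.

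The two wedges cover $\{\Im J\ge Y\}\setminus\{Z\}$ and meet only along
$\gamma$. So Eq.\eqref{PhiLambda} extends $\Phi$ to the upper half-plane minus
$\gamma$, with $\Phi_L-\Phi_R=\Lambda_L-\Lambda_R$. Reflection in the real axis
completes the proof of the Proposition. \qed

\section{Location of the roots}\label{sec5}

Write $T_n=\frac1{2\pi i}\oint\Phi(J)J^{-n-1}dJ$ and push the contour to
infinity. By the Proposition, for $n\ge1$ the large arcs and the small circles
around $Z$ and $\bar Z$ contribute nothing in the limit.

The remaining contour runs inwards along the side $R$ of $\gamma$ and outwards
along the side $L$. The ray $\bar\gamma$ gives the complex conjugate
contribution. With $\Delta(\lambda)=(\Phi_L-\Phi_R)(\lambda Z)$ we get
\begin{equation}\label{disp}
T_n(\cos\theta)=\frac1{\pi|Z|^n}\,\Im\Big(e^{-in\varphi(\theta)}
\int_1^\infty\frac{\Delta(\lambda)}{\lambda^{n+1}}\,d\lambda\Big),
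\qquad\Im\Delta>0 .
\end{equation}

Define $0=\theta_0<\theta_1<\dots<\theta_n=\pi$ by $\varphi(\theta_j)=j\pi/n$.
Then
\begin{equation}\label{alt}
(-1)^j\,T_n(\cos\theta_j)>0,\qquad j=0,1,\dots,n .
\end{equation}
For $0<j<n$ this follows from Eq.\eqref{disp}, and for $j=0,n$ from
Eq.\eqref{ends}.

Since $\deg T_n\le n$, the degree is exactly $n$, and $T_n$ has one simple root
$\cos\theta$ with $\theta$ in each interval $(\theta_{j-1},\theta_j)$. Its
leading coefficient is positive, because $T_n(1)>0$ and all roots are smaller
than $1$.

By Rolle's theorem, $T_n'$ has $n-1$ simple roots $\cos\vartheta_j$, one between
each two consecutive roots of $T_n$. In particular
\begin{equation}\label{rolle}
\theta_{j-1}<\vartheta_j<\theta_{j+1},\qquad j=1,\dots,n-1 .
\end{equation}

Let $D_n(a,b)$ be the symmetric homogeneous polynomial of degree $n-1$ with
$D_n(t)=T_n'(t)$. Since $1-t^2=-\frac14(a-b)^2$, Eq.\eqref{UT} gives
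\begin{equation}\label{hD}
h_{n+2}(w)=-\frac{4^{n+2}}{8(n+1)(n+2)}\,(1-w)^2D_n(1,w).
\end{equation}
By Eq.\eqref{dict}, $D_n(1,0)>0$, and $D_n(1,w)$ vanishes at the $n-1$ distinct
points $e^{2i\vartheta_j}\ne1$. These are all its roots. Replacing $n$ by $n-2$,
Eq.\eqref{rolle} becomes Eq.\eqref{arcs}, and Theorem \ref{thm1} is proved. \qed

\medskip\noindent{\it Remark:} We have also shown that $T_n(1,w)$ has $n$ simple
roots on the unit circle, and that those of $g_{n+2}$ separate them. So the
coefficients of the symplectic invariant have the unit circle property as well.

\section{Signs, radius of convergence and the pendulum}\label{sec6}

Let $\mu$ be the image of the probability measure $d\varphi(\theta)/\pi$ on
$[0,\pi]$ under the map $\theta\mapsto e^{2i\theta}$. Since
$h_n(w)=w^{n-1}h_n(1/w)$, it is enough to consider $|w|\le1$.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] $h_n(w)<0$ for all $n\ge2$ and $-1<w<1$. In particular, all
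coefficients after the first in the normal form of the pendulum are negative.
\item[(ii)] The normalized counting measures of the roots of $h_n$, and of
$T_n(1,\cdot)$, converge weakly to $\mu$.
\item[(iii)] Let $w=k^2$ be complex with $|w|<1$, or let $w=-1$. Then the
series $\HH(x,w)$ and $\Phi(4x;1,w)$ both have radius of convergence
\[
\frac1\pi\Big|\frac{\arcsin k}k\Big|
\]
in $x$ (equal to $1/\pi$ at $k=0$).
\item[(iv)] $g_n'(0)/(n\,g_n(0))\to-\frac16$ as $n\to\infty$. Hence $g_n$ has a
negative coefficient for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) holds because $h_n(0)<0$ and $h_n$ has no root in $(-1,1)$. Statement (ii)
follows from Eq.\eqref{arcs} and \eqref{alt}.

For (iii), first let $-1\le w<1$. By (i) and continuity, $h_n(w)\le0$ for
$n\ge2$. By Pringsheim's theorem, a power series with coefficients of one sign
and finite radius of convergence is singular at the positive point of its
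circle of convergence.

The function $\JJ(u;1,w)$ is analytic with positive derivative on $[0,1)$. It
maps this interval onto $[0,J_s)$, where by Eq.\eqref{action}
\[
J_s=\frac4\pi\int_0^{\pi/2}\frac{\cos\chi\,d\chi}{\sqrt{1-w\sin^2\chi}}
=\frac4\pi\,\frac{\arcsin k}k .
\]
So $u(J)$ is analytic on $[0,J_s)$, and the radius in $J$ is at least $J_s$.

As $u\to1$, the derivative $\partial_u\JJ$ diverges logarithmically. If $u(J)$
were analytic at $J_s$, then $\partial_u\JJ$ would either stay bounded or
diverge like a power of $1-u$. Thus the radius is exactly $J_s$ in $J$, that
is $J_s/4$ in $x$. In particular $\limsup|h_n(0)|^{1/n}=\pi$.

Now let $w$ be complex with $|w|<1$, and set
$L(w)=\int\log(1-w/\zeta)\,d\mu(\zeta)$. By (ii),
\[
\frac1n\log\Big|\frac{h_n(w)}{h_n(0)}\Big|\longrightarrow\Re L(w),
\qquad\text{so}\qquad
\limsup|h_n(w)|^{1/n}=\pi\,|e^{L(w)}| .
\]
The function $L$ is holomorphic in the disc. It is real on $(-1,1)$, because
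$\mu$ is invariant under conjugation. The real case therefore gives
\begin{equation}\label{L}
e^{-L(w)}=\frac{\arcsin k}k=1+\frac w6+\dots
\end{equation}
on $(-1,1)$, and hence in the whole disc. This proves (iii) for $\HH$.

By Eq.\eqref{dict} and \eqref{UT},
$U_{n+2}(1,0)=-n\,T_n(1,0)/(4(n+1)(n+2))$. So $4^nT_n(1,0)$ has the same
exponential growth as $h_n(0)$. By (ii), the argument just given applies to
$\Phi$ for $|w|<1$. The value $w=-1$ corresponds to $\theta=\pi/2$. There the
Proposition shows that the radius in $J$ is $|Z(\pi/2)|=J_s$, since the jump
across $\gamma$ does not vanish.

Finally, $g_n'(0)/g_n(0)=-\sum\zeta^{-1}$, summed over the roots of $g_n$. By
(ii) and Eq.\eqref{L}, this sum divided by $n$ tends to $L'(0)=-\frac16$.
\end{proof}

\noindent{\it Remarks:} (1) For $0\le w<1$ the number $J_s$ is the action of
the separatrix. So the normal form of the solid, and that of the pendulum,
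converge on the entire region of oscillations around the stable equilibrium.
By (i) the partial sums decrease there to the exact energy. By monotone
convergence this remains true on the separatrix itself.

\noindent(2) For $w<0$, statement (iii) proves the observation of
\cite[Sec.5]{PD13} that the normal form and the symplectic invariant have the
same radius of convergence. For $-1\le w<0$, the ratio of this radius (in $J$)
to that of the series \eqref{action} runs from
$\frac4\pi\log(1+\sqrt2)\approx1.12$ to $\frac4\pi\approx1.27$. The lower bound
$1.25$ estimated numerically there therefore holds only for small $|w|$.

\noindent(3) The first few $g_n$ have positive coefficients, and
\cite[App.C]{FGG13} asks whether this persists. By (iv) it does not, although
$g_n$ stays positive on $(-1,1)$.

\noindent(4) Three other conjectures of \cite{FGG13} are not addressed here:
the reality of the roots in the expansion of the action in powers of the nome,
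the Lee--Yang representation, and the behavior of the roots for the ellipsoid.

\appendix

\section{Directions of the boundary curves}\label{AppA}

We prove Eq.\eqref{table}. Let $\eta=\sigma+iy$ with $y>0$, and put
$\kappa=\arg\KK(\eta)$.

For $0<\sigma<\pi$ we have $\Im m=\frac12\sin\sigma\sinh y>0$. So the argument
of $1-m\sin^2\chi$ lies between $\arg(1-m)=2\arg\cos\frac\eta2\in(-\pi,0)$ and
$0$. Then Eq.\eqref{K} gives
\begin{equation}\label{kappa}
0\le\kappa\le-\arg\cos\tfrac\eta2
=\arctan\big(\tan\tfrac\sigma2\,\tanh\tfrac y2\big)\le\tfrac\sigma2 .
\end{equation}
Moreover $\kappa$ is odd in $\sigma$. By continuity, $0\le\kappa\le\pi/2$ also
for $\sigma=\pi$.

Let $\alpha(\xi)$ be the continuous determination of $\arg\sin(\xi+iy)$ that
vanishes at $\xi=\pi/2$. Then $\alpha(0)=\pi/2$, $\alpha(\pi)=-\pi/2$, and
\[
\alpha(\xi)=\arctan(\cot\xi\,\tanh y)\quad(0<\xi<\pi),\qquad
\alpha(\xi+\pi)=\alpha(\xi)-\pi .
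\]
By Eq.\eqref{F}, the tangent to $\Gamma(\sigma)$ has argument
\[
\psi=-\frac\pi2+\kappa-\frac32\,\alpha(\theta+\sigma).
\]
The cases needed are the following.
\begin{itemize}
\item $\sigma=\pi-\theta$. Here $\psi=\frac\pi4+\kappa$ with
$0\le\kappa\le\frac\pi2$.
\item $\sigma=-\theta$. Here $\psi+2\pi=\frac{3\pi}4+\kappa$ with
$-\frac\pi2\le\kappa\le0$.
\item $\sigma=0$. Here $\kappa=0$ and
$\psi=-\frac\pi2-\frac32\arctan(\cot\theta\tanh y)$. This lies in
$[-\frac{5\pi}4,-\frac\pi2]$ if $\theta<\frac\pi2$, and in
$[-\frac\pi2,\frac\pi4]$ if $\theta>\frac\pi2$.
\item $\sigma=\pi-\frac{2\theta}3$. Put
$\delta=\arctan(\cot\frac\theta3\tanh y)\in(0,\frac\pi2-\frac\theta3)$, so that
$\psi=\pi+\kappa-\frac32\delta$. Since $\tan\frac\sigma2=\cot\frac\theta3$,
Eq.\eqref{kappa} gives $0\le\kappa\le\delta$. Hence
$\frac\pi4+\frac\theta2<\psi<\pi$.
\item $\sigma=\frac\pi2-\theta$, with $\theta\ge\frac\pi2$. Here $\alpha=0$ and
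$\psi+2\pi=\frac{3\pi}2+\kappa$ with $-\frac\pi4\le\kappa\le0$.
\item $\sigma=\frac{3\pi}2-\theta$, with $\theta\ge\frac\pi2$. Here
$\alpha=-\pi$ and $\psi=\pi+\kappa$ with $0\le\kappa\le\frac\pi2$.
\end{itemize}

\section{The phase $\varphi$}\label{AppB}

Write $f(z)=\arcsin z=z\int_0^1(1-\lambda^2z^2)^{-1/2}d\lambda$. This function
is continuous on the closed unit disc and vanishes only at $0$.

Let $z=e^{i\theta}$ with $0<\theta<\pi/2$. For $0<\lambda<1$ the argument of
$1-\lambda^2z^2$ lies strictly between $\arg(1-z^2)=\theta-\frac\pi2$ and $0$.
Hence $0<\arg(f(z)/z)<\frac\pi4-\frac\theta2$, that is
\[
\theta<\varphi(\theta)<\frac\pi4+\frac\theta2 .
\]
This contains Eq.\eqref{phibound}. It also gives
\[
\arg\frac{zf'(z)}{f(z)}=\frac\pi4+\frac\theta2-\varphi(\theta)
\in\Big(0,\frac\pi4\Big),
\qquad\text{so}\qquad
\varphi'(\theta)=\Re\frac{zf'(z)}{f(z)}>0 .
\]
Finally $\varphi(0)=0$ and $\varphi(\pi/2)=\pi/2$, and
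$f(-\bar z)=-\overline{f(z)}$ gives $\varphi(\pi-\theta)=\pi-\varphi(\theta)$.
Thus $\varphi$ is an increasing homeomorphism of $[0,\pi]$.

\small
\begin{thebibliography}{99}

\bibitem{FGG13} J.-P. Fran\c{c}oise, P.L. Garrido, G. Gallavotti,
\emph{Rigid motions: action-angles, relative cohomology and polynomials with
roots on the unit circle}, J. Math. Phys. 54 (2013), 032901; arXiv:1202.2741.
Section and equation numbers refer to the arXiv version.

\bibitem{Ch95} W. Chen, \emph{On the polynomials with all their zeros on the
unit circle}, J. Math. Anal. Appl. 190 (1995), 714--724.

\bibitem{PD13} G. Papadopoulos, H.R. Dullin, \emph{Semi-global symplectic
invariants of the Euler top}, J. Geom. Mech. 5 (2013); arXiv:1210.6522.

\bibitem{FT15} J.-P. Fran\c{c}oise, D. Tarama, \emph{Analytic extension of the
Birkhoff normal forms for the free rigid body dynamics on $SO(3)$},
Nonlinearity 28 (2015), 1193; arXiv:1307.5412.

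\bibitem{FGG10} J.-P. Fran\c{c}oise, P.L. Garrido, G. Gallavotti,
\emph{Pendulum, elliptic functions, and relative cohomology classes},
J. Math. Phys. 51 (2010).

\bibitem{BB87} J.M. Borwein, P.B. Borwein, \emph{Pi and the AGM}, Wiley, 1987.

\bibitem{Ah79} L.V. Ahlfors, \emph{Complex Analysis}, 3rd ed., McGraw-Hill,
1979.

\bibitem{Ma95} M. Matone, \emph{Instantons and recursion relations in $N=2$
SUSY gauge theory}, Phys. Lett. B 357 (1995), 342--348.

\bibitem{He11} W. He, \emph{Combinatorial approach to Mathieu and Lam\'e
equations}, arXiv:1108.0300.

\end{thebibliography}
\end{document}
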